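\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Affine Pieri Rule via Straightening]
{The Affine Pieri Rule for Periodic Macdonald Spherical Functions via Straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the affine Pieri rule of van Diejen, Emsiz and Zurri\'an for periodic Macdonald spherical functions, and of the accompanying basis theorem, for all affine Lie algebras not of type $A^{(2)}_{2n}$. The affine Hecke algebra and its intertwining operator are replaced by a four-term straightening relation, which is read off from Macdonald's explicit formula. The argument produces the diagonal coefficient of the rule in closed form and corrects one parameter in its original expression.
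\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The product of a Hall-Littlewood polynomial and an elementary symmetric polynomial is described by a classical Pieri formula \cite[Chapter III.3]{mac:symmetric}. This formula has affine analogs at a positive integral level $c$ \cite{die:diagonalization,kor:cylindric}, which govern $t$-deformations of the $\widehat{\mathfrak{sl}}(n)_c$-Wess-Zumino-Witten fusion ring. Building on \cite{die-ems:unitary,die-ems:discrete}, van Diejen, Emsiz and Zurri\'an \cite{dez:affine} extended the affine Pieri rule to every affine Lie algebra not of type $A^{(2)}_{2n}$. Their rule concerns the Macdonald spherical functions, restricted to a finite set of nodes that solve a system of Bethe equations. Orthogonality relations on these nodes have since been established in \cite{die:gaudin,die-ems:plancherel}.

The proof in \cite{dez:affine} is the only one known to us in this generality. It constructs an integral-reflection representation of the affine Hecke algebra, builds an intertwining operator from it, and inverts this operator by triangularity. The spherical functions are then identified through a plane wave decomposition, and the coefficients are computed by following the inverse intertwiner along reduced expressions in the affine Weyl group. Our aim is to show that the rule follows directly from the formula defining the spherical functions.

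The mechanism is easiest to see for $\mathfrak{sl}(n)$. The expression
\begin{equation*}
M_\lambda=\sum_{\sigma\in S_n}\sigma\Bigl(x_1^{\lambda_1}\cdots x_n^{\lambda_n}\prod_{j<k}\frac{x_j-tx_k}{x_j-x_k}\Bigr)
\end{equation*}
makes sense for every $\lambda\in\mathbb{Z}^n$. Its product with the $r$th elementary symmetric polynomial is just $\sum_\nu M_{\lambda+\nu}$, summed over the permutations $\nu$ of $(1^r,0^{n-r})$. Terms with a nondominant label are removed by means of the relation
\begin{equation*}
M_{(\ldots,k,k+1,\ldots)}=t\,M_{(\ldots,k+1,k,\ldots)} .
\end{equation*}
At the nodes, the Bethe equations supply one more relation of the same shape,
\begin{equation*}
M_{(k+c+1,\ldots,k)}=t\,M_{(k+c,\ldots,k+1)},
\end{equation*}
which removes the terms whose label exceeds the level. Collecting the powers of $t$ gives the affine Pieri rule. We carry this out uniformly for all root systems. For the quasi-minuscule weight an inhomogeneous relation appears as well. Subtracting an explicit multiple of $M_\lambda$ from each term makes it homogeneous, and a single summation lemma for a finite Weyl group then completes the computation.

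Several of the ingredients are known. Straightening across the walls of the Weyl chamber is classical, see \cite[Chapter III.2]{mac:symmetric} for type $A$ and \cite{nel-ram:kostka} for arbitrary type. At $t=0$ its affine version is the Kac-Walton algorithm \cite{kac:infinite,wal:fusion}. Verifying a condition at the affine wall directly on a sum of plane waves is the method of the coordinate Bethe Ansatz \cite{lie-lin:exact}, cf. \cite{die:diagonalization,bdm:norm}. To our recollection, affine straightening is also used in \cite{die:boxed} for the hyperoctahedral Hall-Littlewood polynomials, and we claim no novelty for that idea. Our treatment of the nodes adapts the equivariance argument of \cite[Lemma 3.2]{die:gaudin}. Finally, the computation behind Eq. \eqref{C-reflect}, the use of separation of points, the three local cases met in Section \ref{sec6}, and the quotient of Poincar\'e series in Lemma \ref{orbit:lem} all have counterparts in \cite[Sections 6--8]{dez:affine}. No result of these papers is assumed below. We rely only on textbook facts about finite and affine Weyl groups \cite{bou:groupes,hum:reflection,mac:affine} and on two identities of Macdonald, stated in Eqs. \eqref{poincare} and \eqref{M0}.

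The paper is arranged in the following way. Section \ref{sec2} states the basis theorem and the Pieri rule. Section \ref{sec3} contains the summation lemma and Section \ref{sec4} the straightening relation. The two theorems are deduced, independently of each other, in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} returns to the diagonal coefficient and shows that one parameter in the formula of \cite{dez:affine} has to be corrected.

\section{Affine Pieri Rule}\label{sec2}
We keep the setting of \cite{dez:affine} and most of its notation.

\subsection{Macdonald spherical functions}
Let $R_0$ be an irreducible reduced crystallographic root system that spans a Euclidean space $(V,\langle\cdot,\cdot\rangle)$. It has positive roots $R_0^+$, simple roots $\alpha_1,\ldots,\alpha_n$, coroots $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$, Weyl group $W_0$, coroot lattice $Q^\vee$, weight lattice $P$, and dominant weights $P^+$. The highest root is $\varphi$ and the highest short root is $\vartheta$; in the simply-laced case all roots count as short. We fix $W_0$-invariant parameters $t_\alpha\in(-1,1)\setminus\{0\}$, $\alpha\in R_0$.

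Call $\xi\in V$ \emph{regular} if $\langle\xi,\alpha\rangle\notin2\pi\mathbb{Z}$ for all $\alpha\in R_0$. For such $\xi$ and for \emph{every} $\lambda\in P$ we put
\begin{equation}\label{msf}
M_\lambda(\xi):=\sum_{w\in W_0}C(w\xi)e^{i\langle w\xi,\lambda\rangle},\qquad
C(\xi):=\prod_{\alpha\in R_0^+}\frac{1-t_\alpha e^{-i\langle\xi,\alpha\rangle}}{1-e^{-i\langle\xi,\alpha\rangle}}.
\end{equation}
For $\lambda\in P^+$ this is the Macdonald spherical function. The orbit sum $\mathrm{m}_\omega(e^{i\xi}):=\sum_{\nu\in W_0\omega}e^{i\langle\xi,\nu\rangle}$ is $W_0$-invariant in $\xi$, so it can be moved inside the sum in Eq. \eqref{msf}. This gives
\begin{equation}\label{free}
\mathrm{m}_\omega(e^{i\xi})M_\lambda(\xi)=\sum_{\nu\in W_0\omega}M_{\lambda+\nu}(\xi)\qquad(\lambda\in P,\ \omega\in P^+).
\end{equation}

\subsection{Nodes and the periodic basis}
The affine type is fixed by choosing a root system $\hat R_0=\{\hat\alpha\mid\alpha\in R_0\}$ and a root $\alpha_0\in R_0$ in one of two ways:
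\begin{equation}\label{pairs}
\text{(I)}\quad \hat\alpha=\alpha^\vee,\ \ \alpha_0=-\vartheta;\qquad\quad
\text{(II)}\quad \hat\alpha=\frac{2\alpha}{\langle\varphi,\varphi\rangle},\ \ \alpha_0=-\varphi.
\end{equation}
In both cases $\alpha^\vee=m_\alpha\hat\alpha$ with $m_\alpha\in\{1,2,3\}$, one has $\hat\varphi=\varphi^\vee$, and $-\hat\alpha_0=-\alpha_0^\vee$ is the highest root of $\hat R_0$. We write $\hat P$ for the weight lattice of $\hat R_0$ and set $\hat\rho:=\frac12\sum_{\alpha\in R_0^+}\hat\alpha\in\hat P$ and $t_j:=t_{\alpha_j}$ for $0\leq j\leq n$.

For an integer $c>1$, let
\begin{align*}
P_c&:=\{\lambda\in P\mid 0\leq\langle\lambda,\hat\alpha\rangle\leq c,\ \forall\alpha\in R_0^+\},\\
\hat P_c&:=\{\mu\in\hat P\mid 0\leq\langle\mu,\alpha\rangle\leq c,\ \forall\alpha\in R_0^+\}.
\end{align*}
The function
\begin{equation*}
v_\alpha(x):=\int_0^x\frac{(1-t_\alpha^2)\,\mathrm{d}y}{1-2t_\alpha\cos y+t_\alpha^2}
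\end{equation*}
is odd and increasing, and $v_\alpha(x+2\pi)=v_\alpha(x)+2\pi$. Hence
\begin{equation}\label{morse}
\mathcal{V}_\mu(\xi):=\frac c2\langle\xi,\xi\rangle-2\pi\langle\hat\rho+\mu,\xi\rangle+\sum_{\alpha\in R_0^+}\frac{2}{\langle\alpha,\hat\alpha^\vee\rangle}\int_0^{\langle\xi,\alpha\rangle}v_\alpha(x)\,\mathrm{d}x
\end{equation}
is strictly convex and radially unbounded, so it has a unique minimum $\xi_\mu\in V$. The set of \emph{nodes} is $\mathcal{P}_c:=\{\xi_\mu\mid\mu\in\hat P_c\}$; all nodes are regular by Lemma \ref{nodes:lem} below. The restriction of $M_\lambda$ to $\mathcal{P}_c$ is denoted by $M^{(c)}_\lambda$. For $\lambda\in P_c$ it is called a \emph{periodic Macdonald spherical function}.

\begin{theorem}[Basis \cite{dez:affine}]\label{basis:thm}
Every function $\mathcal{P}_c\to\mathbb{C}$ is a unique linear combination of the $M^{(c)}_\lambda$ with $\lambda\in P_c$.
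\end{theorem}

\subsection{The affine Weyl group}
The \emph{affine roots} are the functions $a(x)=\langle x,\alpha^\vee\rangle+m_\alpha rc$ on $V$, with $\alpha\in R_0$ and $r\in\mathbb{Z}$; we set $t_a:=t_\alpha$. The set $R^+$ of positive affine roots consists of those with $r>0$, or with $r=0$ and $\alpha\in R_0^+$. The simple affine roots and their reflections are
\begin{equation*}
a_j(x):=\langle x,\alpha_j^\vee\rangle+c\,\delta_{j,0},\qquad s_jx:=x-a_j(x)\alpha_j\qquad(0\leq j\leq n),
\end{equation*}
and $s_j'\in W_0$ denotes the linear part of $s_j$. The affine Weyl group $W=\langle s_0,\ldots,s_n\rangle$ acts on $P$ with fundamental domain $P_c=\{\lambda\in P\mid a_j(\lambda)\geq0,\ 0\leq j\leq n\}$. For $\kappa\in P$, let $w_\kappa$ be the unique shortest element of $W$ with $\kappa_+:=w_\kappa\kappa\in P_c$, and let
\begin{equation*}
R[\kappa]:=\{a\in R^+\mid a(\kappa)<0\},\quad t[\kappa]:=\prod_{a\in R[\kappa]}t_a,\quad\theta(\kappa):=|\{a\in R^+\mid a(\kappa)=-2\}|.
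\end{equation*}

\subsection{Pieri coefficients}
Let $e_t$ and $\hat e_t$ be the multiplicative characters of the root lattices of $R_0$ and $\hat R_0$ with $e_t(\alpha_j)=\hat e_t(\hat\alpha_j)=t_j$ for $1\leq j\leq n$. Equivalently, $e_t(\nu)=\prod_{\alpha\in R_0^+}t_\alpha^{\langle\nu,\alpha^\vee\rangle/2}$, and likewise for $\hat e_t$. We put
\begin{equation}\label{ht}
h_t:=t_0\,e_t(-\alpha_0),\qquad\hat h_t:=t_0\,\hat e_t(-\hat\alpha_0).
\end{equation}
A nonzero $\omega\in P^+$ is \emph{minuscule} if $\langle\omega,\alpha^\vee\rangle\leq1$ for all $\alpha\in R_0$, and \emph{quasi-minuscule} if $\omega=\vartheta$.

\begin{theorem}[Affine Pieri Rule \cite{dez:affine}]\label{pieri:thm}
Let $\omega$ be minuscule or quasi-minuscule. Then for all $\lambda\in P_c$ and $\xi\in\mathcal{P}_c$
\begin{equation}\label{pieri}
\mathrm{m}_\omega(e^{i\xi})M^{(c)}_\lambda(\xi)=U_{\lambda,\omega}(t)M^{(c)}_\lambda(\xi)+\sum_{\substack{\nu\in W_0\omega\\ \lambda+\nu\in P_c}}V_{\lambda,\nu}(t)M^{(c)}_{\lambda+\nu}(\xi),
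\end{equation}
where
\begin{align}
V_{\lambda,\nu}(t)&:=\prod_{\substack{\alpha\in R_0^+\\ \langle\lambda,\hat\alpha\rangle=0\\ \langle\nu,\hat\alpha\rangle>0}}\frac{1-t_\alpha\hat e_t(\hat\alpha)}{1-\hat e_t(\hat\alpha)}
\prod_{\substack{\alpha\in R_0^+\\ \langle\lambda,\hat\alpha\rangle=c\\ \langle\nu,\hat\alpha\rangle<0}}\frac{1-t_\alpha\hat h_t\hat e_t(-\hat\alpha)}{1-\hat h_t\hat e_t(-\hat\alpha)},\label{V}\\
U_{\lambda,\omega}(t)&:=\sum_{\substack{\nu\in W_0\omega\\ (\lambda+\nu)_+=\lambda}}t[\lambda+\nu]+(1-t_\vartheta^{-1})\sum_{\substack{\nu\in W_0\omega\\ w_{\lambda+\nu}\lambda=\lambda}}d_{\lambda,\nu},\label{U}
\end{align}
with $d_{\lambda,\nu}:=\theta(\lambda+\nu)\,e_t(-\nu)\,h_t^{\operatorname{sign}\langle\lambda,\hat\nu\rangle}$ for $\nu\in W_0\vartheta$ and $d_{\lambda,\nu}:=0$ otherwise \textup{(}here $\operatorname{sign}0=0$\textup{)}.
\end{theorem}

\begin{remark}\label{ht:rem}
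The arXiv version of \cite{dez:affine} has $t_\vartheta$ in place of $t_0$ in the definition of $h_t$. The two definitions agree except in case (II) with $t_\vartheta\neq t_\varphi$. In that case Eq. \eqref{ht} is the correct one, as the example in Section \ref{sec7} shows.
\end{remark}

\section{Stabilizers and orbit sums}\label{sec3}

\subsection{The root system at a weight}
Fix $\lambda\in P_c$ and let $J:=\{j\mid a_j(\lambda)=0\}$. The affine roots that vanish at $\lambda$ form the parabolic subsystem with basis $a_j$, $j\in J$. Passing to gradients, we see that $\Sigma:=\{\alpha\in R_0\mid\langle\lambda,\hat\alpha\rangle\in c\mathbb{Z}\}$ is a finite root system with simple roots $\alpha_j$, $j\in J$, and positive roots
\begin{equation}\label{Sigma+}
\Sigma^+=\{\alpha\in R_0^+\mid\langle\lambda,\hat\alpha\rangle=0\}\cup\{-\alpha\mid\alpha\in R_0^+,\ \langle\lambda,\hat\alpha\rangle=c\}.
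\end{equation}
Its Weyl group is $W_J:=\langle s_j'\mid j\in J\rangle$, and
\begin{equation}\label{local}
a_j(\lambda+\nu)=\langle\nu,\alpha_j^\vee\rangle,\qquad s_j(\lambda+\nu)=\lambda+s_j'\nu\qquad(j\in J,\ \nu\in V).
\end{equation}
The root system $\hat\Sigma:=\{\hat\alpha\mid\alpha\in\Sigma\}$ has the same Weyl group, and its simple roots are $\hat\alpha_j$, $j\in J$. We call $\nu$ \emph{$J$-dominant} if $\langle\nu,\alpha_j^\vee\rangle\geq0$ for all $j\in J$.

Let $E$ and $\hat E$ be the multiplicative characters of the root lattices of $\Sigma$ and $\hat\Sigma$ with $E(\alpha_j)=\hat E(\hat\alpha_j)=t_j$ for $j\in J$. Then
\begin{subequations}
\begin{align}
\hat E(\hat\alpha)&=\hat e_t(\hat\alpha)\,\hat h_t^{-\langle\lambda,\hat\alpha\rangle/c}&&(\alpha\in\Sigma),\label{Ehat}\\
E(\alpha)&=e_t(\alpha)\,h_t^{-\langle\lambda,\hat\alpha\rangle/c}&&(\alpha\in\Sigma\cap W_0\vartheta).\label{E}
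\end{align}
\end{subequations}
To see this, put $u:=2/\langle\alpha_0,\alpha_0\rangle$. By Eq. \eqref{ht}, the characters $x\mapsto\hat e_t(x)\hat h_t^{-\langle\lambda,x\rangle/c}$ and $x\mapsto e_t(x)h_t^{-\langle\lambda,ux\rangle/c}$ take the value $t_j$ at $\hat\alpha_j$ and at $\alpha_j$, respectively, since the exponent there equals $\delta_{j,0}$ for $j\in J$. Moreover, $\hat\alpha=u\alpha$ for all $\alpha\in W_0\vartheta$ by Eq. \eqref{pairs}.

\subsection{Summation over an orbit}
Consider any reduced crystallographic root system, possibly reducible, with simple roots $\beta_j$, Weyl group $G$, and $G$-invariant parameters $t_\beta\in(-1,1)$. For $w\in G$, let $t_w$ be the product of the $t_{\beta_j}$ along a reduced expression of $w$. Macdonald's product formula \cite[Section 2]{mac:poincare} reads
\begin{equation}\label{poincare}
G(t):=\sum_{w\in G}t_w=\prod_{\beta>0}\frac{1-t_\beta\,t^{\operatorname{ht}\beta}}{1-t^{\operatorname{ht}\beta}},
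\end{equation}
where $t^{\operatorname{ht}\beta}:=\prod_jt_{\beta_j}^{k_j}$ for $\beta=\sum_jk_j\beta_j$. In particular $G(t)>0$.

\begin{lemma}[Orbit Sums]\label{orbit:lem}
Let $\nu\in P$ be $J$-dominant, and let $f:W_J\nu\to\mathbb{C}$ satisfy
\begin{equation}\label{rec}
f(\eta)=t_jf(s_j'\eta)\qquad\text{whenever $j\in J$ and $\langle\eta,\alpha_j^\vee\rangle<0$.}
\end{equation}
Then $\sum_{\eta\in W_J\nu}f(\eta)=V_{\lambda,\nu}(t)f(\nu)$, with $V_{\lambda,\nu}(t)$ given by Eq. \eqref{V}.
\end{lemma}

\begin{proof}
The stabilizer of $\nu$ in $W_J$ is the parabolic subgroup $W_K$ with $K=\{j\in J\mid\langle\nu,\alpha_j\rangle=0\}$. Write $\eta=w\nu$, where $w\in W_J$ is shortest in $wW_K$. If $\eta\neq\nu$, then $\langle\eta,\alpha_j^\vee\rangle<0$ for some $j\in J$. Thus $w^{-1}\alpha_j\notin\Sigma^+$, so $s_j'w$ is shorter than $w$ and is again shortest in its coset. By induction $f(w\nu)=t_wf(\nu)$.

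The sum of $t_w$ over the shortest coset representatives is $W_J(t)/W_K(t)$. We apply Eq. \eqref{poincare} to $\hat\Sigma$ and to its subsystem orthogonal to $\nu$, and obtain
\begin{equation*}
\frac{W_J(t)}{W_K(t)}=\prod_{\substack{\alpha\in\Sigma^+\\ \langle\nu,\hat\alpha\rangle>0}}\frac{1-t_\alpha\hat E(\hat\alpha)}{1-\hat E(\hat\alpha)}.
\end{equation*}
By Eqs. \eqref{Sigma+} and \eqref{Ehat} this product is $V_{\lambda,\nu}(t)$.
\end{proof}

\section{Affine straightening rule}\label{sec4}
The vanishing of the gradient of $\mathcal{V}_\mu$ \eqref{morse} at $\xi_\mu$ means that
\begin{equation}\label{critical}
\Psi(\xi_\mu)=2\pi(\hat\rho+\mu),\qquad\text{where}\quad\Psi(\xi):=c\,\xi+\sum_{\alpha\in R_0^+}v_\alpha(\langle\xi,\alpha\rangle)\hat\alpha.
\end{equation}
The linear map $x\mapsto\sum_{\alpha\in R_0^+}\langle x,\alpha\rangle\hat\alpha$ commutes with $W_0$, so it is a scalar $h$. Since $v_\alpha$ is odd and $v_\alpha(x+2\pi)=v_\alpha(x)+2\pi$, it follows that
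\begin{equation}\label{equivariance}
\Psi(w\xi+2\pi q)=w\Psi(\xi)+2\pi(c+h)q\qquad(w\in W_0,\ q\in Q^\vee).
\end{equation}

\begin{lemma}\label{nodes:lem}
The points $\xi_\mu$, $\mu\in\hat P_c$, are regular and lie in distinct orbits of $W_0\ltimes2\pi Q^\vee$.
\end{lemma}

\begin{proof}
As $\langle\varphi^\vee,\alpha\rangle\in\{0,1\}$ for $\alpha\in R_0^+\setminus\{\varphi\}$, we have
\begin{equation*}
2h=\sum_{\alpha\in R_0^+}\langle\varphi^\vee,\alpha\rangle\langle\hat\alpha,\varphi\rangle=\langle2\hat\rho+\hat\varphi,\varphi\rangle=2\langle\hat\rho,\varphi\rangle+2.
\end{equation*}
So for $\mu\in\hat P_c$ the point $\hat\rho+\mu$ lies in $\{x\mid0<\langle x,\alpha\rangle<c+h,\ \forall\alpha\in R_0^+\}$, which is an open alcove of the group $W_0\ltimes(c+h)Q^\vee$. Suppose that $\xi_{\tilde\mu}=w\xi_\mu+2\pi q$ with $\mu,\tilde\mu\in\hat P_c$. Applying $\Psi$ gives $\hat\rho+\tilde\mu=w(\hat\rho+\mu)+(c+h)q$. The group acts freely on its alcoves, so $w=1$, $q=0$ and $\tilde\mu=\mu$. In particular no reflection in $W_0\ltimes2\pi Q^\vee$ fixes $\xi_\mu$, i.e. $\xi_\mu$ is regular.
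\end{proof}

\begin{proposition}[Straightening]\label{straight:prp}
For all $\kappa\in P$ and $0\leq j\leq n$,
\begin{equation}\label{straight}
M^{(c)}_\kappa-t_jM^{(c)}_{\kappa+\alpha_j}=t_jM^{(c)}_{s_j\kappa}-M^{(c)}_{s_j\kappa-\alpha_j}.
\end{equation}
In particular,
\begin{subequations}
\begin{align}
M^{(c)}_\kappa&=t_jM^{(c)}_{s_j\kappa}&&\text{if }a_j(\kappa)=-1,\label{st1}\\
M^{(c)}_\kappa&=t_jM^{(c)}_{s_j\kappa}+(t_j-1)M^{(c)}_{\kappa+\alpha_j}&&\text{if }a_j(\kappa)=-2.\label{st2}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Let $\xi\in\mathcal{P}_c$ and $\zeta\in W_0\xi$. For $\alpha\in R_0$ put
\begin{equation*}
S_\alpha(\zeta):=\frac{1-t_\alpha e^{i\langle\zeta,\alpha\rangle}}{t_\alpha-e^{i\langle\zeta,\alpha\rangle}}=-e^{-iv_\alpha(\langle\zeta,\alpha\rangle)}.
\end{equation*}
(As functions of $\langle\zeta,\alpha\rangle$, both expressions equal $-1$ at the origin and have the same logarithmic derivative.) Replacing $\alpha$ by $-\alpha$ in a factor of $C(\zeta)$ multiplies that factor by $S_\alpha(\zeta)=S_{-\alpha}(\zeta)^{-1}$. Hence $C(s_j'\zeta)/C(\zeta)$ is the product of the $S_\alpha(\zeta)$ over the positive roots $\alpha$ that $s_j'$ makes negative. We claim that
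\begin{equation}\label{C-reflect}
C(s_j'\zeta)=S_{\alpha_j}(\zeta)\,e^{-ic\,\delta_{j,0}\langle\zeta,\alpha_0\rangle}\,C(\zeta).
\end{equation}
For $j>0$ this holds because $\alpha_j$ is the only such root. For $j=0$, recall that $-\alpha_0$ is the coroot of the highest root of $\hat R_0$. The integer $-\langle\hat\alpha,\alpha_0\rangle$ therefore equals $2$ for $\alpha=-\alpha_0$, equals $1$ for the other positive roots made negative by $s_0'$, and vanishes for the remaining positive roots. Thus
\begin{equation*}
\frac{C(s_0'\zeta)}{S_{\alpha_0}(\zeta)C(\zeta)}=\prod_{\alpha\in R_0^+}S_\alpha(\zeta)^{-\langle\hat\alpha,\alpha_0\rangle}=(-1)^{2\langle\hat\rho,\alpha_0\rangle}e^{i\langle\Psi(\zeta)-c\zeta,\alpha_0\rangle}.
\end{equation*}
Here $\hat\rho\in\hat P$, and $\Psi(\zeta)\in2\pi\hat P$ by Eqs. \eqref{critical} and \eqref{equivariance}. Since $\langle\hat P,\alpha_0\rangle\subseteq\mathbb{Z}$, the claim follows.

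Now $\langle s_j'\zeta,s_j\kappa\rangle=\langle\zeta,\kappa\rangle+c\,\delta_{j,0}\langle\zeta,\alpha_0\rangle$. Substituting $s_j'\zeta$ for $\zeta=w\xi$ in Eq. \eqref{msf} and using Eq. \eqref{C-reflect}, we get
\begin{equation*}
M_{s_j\kappa}(\xi)=\sum_{\zeta\in W_0\xi}S_{\alpha_j}(\zeta)C(\zeta)e^{i\langle\zeta,\kappa\rangle}\qquad(\kappa\in P).
\end{equation*}
We apply this to $\kappa$ and to $\kappa+\alpha_j$, noting that $s_j(\kappa+\alpha_j)=s_j\kappa-\alpha_j$. Then Eq. \eqref{straight} holds term by term, because
$1-t_je^{i\langle\zeta,\alpha_j\rangle}=(t_j-e^{i\langle\zeta,\alpha_j\rangle})S_{\alpha_j}(\zeta)$.
The two special cases follow on inserting $s_j\kappa=\kappa+\alpha_j$ and $s_j\kappa=\kappa+2\alpha_j$.
\end{proof}

\section{Proof of Theorem \ref{basis:thm} (Basis)}\label{sec5}
Let $\mathcal{M}$ be the span of the $M^{(c)}_\lambda$, $\lambda\in P_c$, and fix $p\in V$ with $a_j(p)>0$ for all $j$. If $\kappa\in P\setminus P_c$, then $k:=-a_j(\kappa)>0$ for some $j$. Eq. \eqref{st1} (for $k=1$) or Eq. \eqref{straight} (for $k>1$) expresses $M^{(c)}_\kappa$ through the $M^{(c)}_{\kappa+l\alpha_j}$ with $1\leq l\leq k$. The point $s_j\kappa=\kappa+k\alpha_j$ is strictly closer to $p$ than $\kappa$ is, and by convexity so are all these labels. Induction on the distance to $p$ shows that $M^{(c)}_\kappa\in\mathcal{M}$ for every $\kappa\in P$.

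By Macdonald's identity \cite[Theorem (2.8)]{mac:poincare}, $M_0$ is the positive constant
\begin{equation}\label{M0}
\sum_{w\in W_0}C(w\xi)=W_0(t).
\end{equation}
So Eq. \eqref{free} with $\lambda=0$ shows that $\mathcal{M}$ contains the restrictions of all $\mathrm{m}_\omega$, $\omega\in P^+$. These orbit sums span the algebra of $W_0$-invariant trigonometric polynomials on $V/2\pi Q^\vee$, which separates the $W_0$-orbits. By Lemma \ref{nodes:lem}, $\mathcal{M}$ is therefore the space of all functions on $\mathcal{P}_c$, and it has dimension $|\hat P_c|$. In particular $|P_c|\geq|\hat P_c|$.

It remains to see that equality holds. In case (II) one has $\hat P_c=\frac{2}{\langle\varphi,\varphi\rangle}P_c$. In case (I), replacing $R_0$ by $R_0^\vee$ interchanges $P_c$ and $\hat P_c$, so the inequality just proved also holds in reverse. \qed

\section{Proof of Theorem \ref{pieri:thm} (Affine Pieri Rule)}\label{sec6}
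We fix $\lambda\in P_c$ and $\xi\in\mathcal{P}_c$, write $M_\kappa$ for $M_\kappa(\xi)$, and use the notation of Section \ref{sec3}. The hypothesis on $\omega$ implies, for $\nu\in W_0\omega$ and $\alpha\in R_0$, that
\begin{equation}\label{small}
\langle\nu,\alpha^\vee\rangle\geq-1\quad\text{unless $\omega=\vartheta$ and $\nu=-\alpha$.}
\end{equation}
For $a\in R^+$ with gradient $\alpha^\vee$ we have $a(\lambda+\nu)=a(\lambda)+\langle\nu,\alpha^\vee\rangle$ and $a(\lambda)\geq0$. So $a(\lambda+\nu)=-2$ if and only if $a(\lambda)=0$ and $\alpha=-\nu$. Hence $\theta(\lambda+\nu)$ is $1$ if $-\nu\in\Sigma^+$ and $0$ otherwise. By Eqs. \eqref{Sigma+} and \eqref{E}, this means that
\begin{equation}\label{d}
d_{\lambda,\nu}=\begin{cases}E(-\nu)&\text{if }-\nu\in\Sigma^+,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The walls through $\lambda$}
We claim that the function
\begin{equation*}
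f(\nu):=M_{\lambda+\nu}-(1-t_\vartheta^{-1})\,d_{\lambda,\nu}M_\lambda\qquad(\nu\in W_0\omega)
\end{equation*}
satisfies the recurrence \eqref{rec}. Let $j\in J$, and recall Eq. \eqref{local}. By Eq. \eqref{small} there are two cases.
\begin{itemize}
\item If $\langle\nu,\alpha_j^\vee\rangle=-1$, then $M_{\lambda+\nu}=t_jM_{\lambda+s_j'\nu}$ by Eq. \eqref{st1}. Also $d_{\lambda,\nu}=t_jd_{\lambda,s_j'\nu}$ by Eq. \eqref{d}, since $s_j'\nu=\nu+\alpha_j$ and $s_j'$ permutes $\Sigma^+\setminus\{\alpha_j\}$.
\item If $\nu=-\alpha_j$, then $d_{\lambda,\nu}=t_j=t_\vartheta$ and $d_{\lambda,s_j'\nu}=0$. The recurrence then reads $M_{\lambda-\alpha_j}-(t_j-1)M_\lambda=t_jM_{\lambda+\alpha_j}$, which is Eq. \eqref{st2}.
\end{itemize}
Let $D$ be the set of $J$-dominant weights in $W_0\omega$. It meets each $W_J$-orbit in $W_0\omega$ exactly once. For $\nu\in D$ we have $f(\nu)=M_{\lambda+\nu}$, because a negative root of $\Sigma$ is not $J$-dominant. Eq. \eqref{free} and Lemma \ref{orbit:lem} now give
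\begin{equation}\label{pre-pieri}
\mathrm{m}_\omega(e^{i\xi})M_\lambda=\sum_{\nu\in D}V_{\lambda,\nu}(t)M_{\lambda+\nu}+(1-t_\vartheta^{-1})\sum_{\nu\in W_0\omega}d_{\lambda,\nu}M_\lambda.
\end{equation}

\subsection{The remaining walls}
By Eq. \eqref{local}, $D$ contains every $\nu\in W_0\omega$ with $\lambda+\nu\in P_c$. Let $D'$ consist of the other elements of $D$. If $\nu\in D'$, then $a_j(\lambda+\nu)<0$ for some $j\notin J$. By Eq. \eqref{small} this forces $a_j(\lambda)=1$ and $\nu=-\alpha_j$. Hence $t_j=t_\vartheta$, $\lambda+\nu=s_j\lambda$ and $a_j(\lambda+\nu)=-1$, so that $M_{\lambda+\nu}=t_\vartheta M_\lambda$ by Eq. \eqref{st1}. Thus Eq. \eqref{pre-pieri} becomes the Pieri rule \eqref{pieri}, with the coefficient of $M_\lambda$ equal to
\begin{equation}\label{U2}
t_\vartheta\sum_{\nu\in D'}V_{\lambda,\nu}(t)+(1-t_\vartheta^{-1})\sum_{\nu\in W_0\omega}d_{\lambda,\nu}.
\end{equation}

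\subsection{Identification of the diagonal coefficient}\label{sec6.3}
It remains to match \eqref{U2} with Eq. \eqref{U}. Since $s_j$ permutes $R^+\setminus\{a_j\}$, it maps $R[\kappa]\setminus\{a_j\}$ onto $R[s_j\kappa]\setminus\{a_j\}$. So applying $s_j$ to $\kappa$ lowers $|R[\kappa]|$ by one if $a_j(\kappa)<0$, and does not lower it otherwise. It follows that $w_\kappa$ has length $|R[\kappa]|$ and that
\begin{equation}\label{descent}
t[\kappa]=t_j\,t[s_j\kappa]\quad\text{and}\quad w_\kappa=w_{s_j\kappa}s_j\qquad\text{if }a_j(\kappa)<0.
\end{equation}

Let $\eta\in W_J\nu$ with $\nu\in D$. Then $(\lambda+\eta)_+=(\lambda+\nu)_+$, which equals $\lambda$ precisely when $\nu\in D'$. By Eq. \eqref{descent}, the function $\eta\mapsto t[\lambda+\eta]$ satisfies the recurrence \eqref{rec} and takes the value $t_\vartheta$ on $D'$. Lemma \ref{orbit:lem} therefore shows that the first terms of \eqref{U} and \eqref{U2} are equal.

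For the second terms we must check that $d_{\lambda,\eta}\neq0$ implies $w_{\lambda+\eta}\lambda=\lambda$. In this situation $\eta\in\Sigma$, so $\nu\in\Sigma$. Then $\nu\notin D'$, because $\alpha_j\in\Sigma$ implies $a_j(\lambda)\in c\mathbb{Z}$, which excludes $a_j(\lambda)=1$ as $c>1$. Hence $w_{\lambda+\nu}=1$. By Eqs. \eqref{local} and \eqref{descent}, $w_{\lambda+\eta}$ is then a product of reflections $s_j$ with $j\in J$, and these fix $\lambda$. \qed

\section{The diagonal coefficient revisited}\label{sec7}
Every $-\alpha_j\in W_0\omega$ with $a_j(\lambda)=1$ belongs to $D'$, since $\langle\alpha_j,\alpha_k\rangle\leq0$ for $k\neq j$. So \eqref{d} and \eqref{U2} yield the closed formula
\begin{equation}\label{U3}
\boxed{U_{\lambda,\omega}(t)=t_\vartheta\sum_{\substack{0\leq j\leq n\\ a_j(\lambda)=1,\ \alpha_j\in W_0\omega}}V_{\lambda,-\alpha_j}(t)+(1-t_\vartheta^{-1})\sum_{\alpha\in\Sigma^+\cap W_0\omega}E(\alpha).}
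\end{equation}
Both sums are empty when $\omega$ is minuscule.

We can now justify Remark \ref{ht:rem}. Take case (II) with $R_0$ of type $C_2$, so that $\alpha_0=(-2,0)$, $\alpha_1=(1,-1)$, $\alpha_2=(0,2)$ and $\vartheta=(1,1)$. For $\lambda=(c,c)$ one has $J=\{0,1\}$ and $a_2(\lambda)=c>1$. The short roots in $\Sigma^+$ are $\alpha_1$ and $\alpha_0+\alpha_1=-\vartheta$. Thus $d_{\lambda,-\alpha_1}=t_\vartheta$, $d_{\lambda,\vartheta}=t_\vartheta t_\varphi$, and
\begin{equation*}
U_{\lambda,\vartheta}(t)=(t_\vartheta-1)(1+t_\varphi).
\end{equation*}
With $t_\vartheta e_t(-\alpha_0)$ in place of $h_t$, one would instead get $d_{\lambda,\vartheta}=t_\vartheta^2$ and the coefficient $(t_\vartheta-1)(1+t_\vartheta)$. Since $M^{(c)}_\lambda\neq0$ by Theorem \ref{basis:thm}, Eq. \eqref{pieri} fails with the latter value whenever $t_\vartheta\neq t_\varphi$.

\begin{remark}
The proofs use the assumption $c>1$ only in the last paragraph of Section \ref{sec6.3}. Theorem \ref{basis:thm} and the Pieri rule \eqref{pieri} therefore hold at level $c=1$ as well, provided that $U_{\lambda,\omega}(t)$ is defined by Eq. \eqref{U3}.
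\end{remark}

\begin{remark}
For a short root $\alpha\in\Sigma^+$, the quotient $E(\alpha)/t_\vartheta$ is a monomial in the parameters, and it is constant exactly when $\alpha$ is simple in $\Sigma$. As $t\to0$ we thus have $V_{\lambda,\nu}(t)\to1$ and $U_{\lambda,\omega}(t)\to-|\{j\in J\mid\alpha_j\in W_0\omega\}|$. These are the limits from which the Pieri rule of the Wess-Zumino-Witten fusion ring is obtained in \cite[Section 4]{dez:affine}.
\end{remark}

\end{document}
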